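\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ph}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}

\begin{document}

\title[Retracts of convex domains]{Analytic retracts of convex domains and the tetrablock}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{32F45, 32H02, 32F17, 93D21}

\keywords{Analytic retract, convex domain, mean, Lempert's theorem, tetrablock, symmetrised bidisc, $\mu$-synthesis}

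\begin{abstract}
We prove that a taut complex manifold is an analytic retract of a convex domain in a Banach space if and only if it admits an analytic mean. It follows that the tetrablock is not a retract of any convex domain, and that $\mu$-synthesis cannot be made convex by an analytic change of variables. We also characterize the taut manifolds that are biholomorphic to convex domains, and we construct a retract of a bounded convex domain in $\C^7$ that is not among them.
\end{abstract}
\maketitle

\section{Introduction} \label{intro}
The subject of this paper is the class of complex manifolds that are analytic retracts of convex domains. Every problem of analytic interpolation into such a manifold is equivalent to a convex problem. We give an intrinsic description of the class, and use it to settle the retraction problem for the domains that arise in $\mu$-synthesis.

\begin{Definition} \label{defs}
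A complex manifold $D$ is an {\em analytic retract} of a domain $\Omega$ if there are analytic maps $h:D\to\Omega$ and $f:\Omega\to D$ with $f\circ h=\id_D$.

An {\em operation} on $D$ is an analytic map $m:D\times D\to D$ such that $m(x,x)=x$ for all $x$. A {\em mean} is an operation that satisfies $m(x,y)=m(y,x)$.

A {\em radial field} on $D$ is an analytic assignment of a vector $X(x,y)\in T_xD$ to each $(x,y)\in D\times D$ such that every vector field $X_y=X(.,y)$ is forward complete and, in local coordinates,
\begin{equation} \label{radial}
X(x,y)=y-x+O(|y-x|^2).
\end{equation}
\end{Definition}

A vector field $V$ is {\em forward complete} if the solutions of $\dot x=V(x)$ exist for all positive time. On a convex domain $\frac12(x+y)$ is a mean and $y-x$ is a radial field. The following is the principal theorem.

\begin{Theorem} \label{main}
For a taut complex manifold $D$ the following are equivalent:
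\begin{enumerate}
\item[\rm(1)] $D$ is an analytic retract of a convex domain in a complex Banach space;
\item[\rm(1$^\prime$)] $D$ is the union of an increasing sequence of domains, each of which is an analytic retract of a bounded convex domain of finite dimension;
\item[\rm(2)] $D$ has a mean;
\item[\rm(3)] $D$ has a radial field.
\end{enumerate}
If $D$ is not biholomorphic to a product of two manifolds of positive dimension, then these conditions are also equivalent to
\begin{enumerate}
\item[\rm(4)] $D$ has an operation other than the two coordinate projections.
\end{enumerate}
\end{Theorem}

The question comes from the work of Abouhajar, White and Young \cite{AWY} on the {\em tetrablock}
\[
\E=\{x\in\C^3: 1-x_1z-x_2w+x_3zw\neq0 \mbox{ for } |z|\le1,\ |w|\le1\},
\]
which encodes a case of the $\mu$-synthesis problem of robust control. By Lempert's theorem \cite{Lem} the Carath\'eodory distance and the Lempert function agree on a convex domain, and therefore on its retracts. For this reason it was asked in \cite[Section 8]{AWY} whether $\E$ is a retract of the unit ball of $2\times2$ matrices. Young \cite{You} showed that it is not. Edigarian, Kosi\'nski and Zwonek \cite{EKZ} later proved that the conclusion of Lempert's theorem nevertheless holds on $\E$, although $\E$ is not biholomorphic to a convex domain. The symmetrised bidisc $\G$ behaves in the same way \cite{AY,Cos,Edi}. Both domains are now known to be exhausted by strongly linearly convex domains \cite{PZ,Edi26}.

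These results leave open the possibility that $\E$ and $\G$ are retracts of other convex domains, perhaps of infinite dimension. We show that they are not, and indeed that $\E$ has no operations but the projections (Theorem \ref{tetra}). This does not follow from the absence of convex realizations. The domain
\[
\{z\in\D^2: |z_1+z_2+\tfrac1{10}z_1^2z_2|<1\}
\]
is a retract of a bounded convex domain in $\C^7$, yet is not biholomorphic to a convex domain (Theorem \ref{example}). We know of no earlier example of this phenomenon. What separates convex domains from their retracts is a single algebraic identity for the mean (Theorem \ref{bisym}).

Several of our tools have a history. Analytic means in one variable were studied by Aumann \cite{Aum}, and the identity just mentioned is Acz\'el's bisymmetry \cite{Acz}. Vector fields of radial type occur in Suffridge's criteria for convex mappings \cite{Suf}. Our retraction sends a vector field to its zero, in the manner of the Riemannian centre of mass \cite{Kar}. The calculation in Lemma \ref{nomean} adapts the argument of Costara and Edigarian \cite{Cos,Edi}.

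In Section \ref{fields} we pass from means to radial fields, and in Section \ref{retraction} from radial fields to retractions. Section \ref{exhaust} gives the reduction to finite dimensions. In Section \ref{all} we analyse general operations and finish the proof of Theorem \ref{main}. Section \ref{convex} concerns convex realizations, Section \ref{tetrablock} the tetrablock and Section \ref{mu} $\mu$-synthesis.

The open unit disc and the unit circle are denoted by $\D$ and $\T$, an identity matrix by $1$, and the $k$th iterate of a self-map $g$ by $g^k$. Manifolds are connected and of finite positive dimension. A manifold $D$ is {\em taut} if, for every manifold $M$ (equivalently, for $M=\D$), each sequence in $\Hol(M,D)$ has a subsequence that converges in $\Hol(M,D)$ or is compactly divergent. A bounded domain with a bounded plurisubharmonic exhaustion function is taut. We use two standard facts about a taut manifold $D$; see \cite[Chapter 2]{Aba}.
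\begin{itemize}
\item {\em Vitali's theorem:} a sequence in $\Hol(M,D)$ that converges pointwise on a non-empty open set converges locally uniformly on $M$.
\item {\em Cartan's theorem:} an analytic self-map of $D$ that fixes a point, and has derivative $1$ there, is the identity.
\end{itemize}

\section{Means and radial fields} \label{fields}
Throughout Sections \ref{fields} to \ref{all}, $D$ is a taut manifold of dimension $n$. Let $\mathcal X$ be the Fr\'echet space of analytic vector fields on $D$ and let $\mathcal F\subset\mathcal X$ be the set of forward complete fields. The first lemma is of a kind familiar in the theory of semigroups of analytic maps \cite{RS}.

\begin{Lemma} \label{generator}
Let $V\in\mathcal X$. Suppose that there are $g_k\in\Hol(D,D)$ and positive numbers $\ep_k\to0$ such that $g_k(x)=x+\ep_kV(x)+o(\ep_k)$, locally uniformly in charts. Then $V\in\mathcal F$. Consequently $\mathcal F$ is a closed convex cone in $\mathcal X$.
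\end{Lemma}
\begin{proof}
By the convergence of Euler's method, $g_k^{\lfloor s/\ep_k\rfloor}(x)$ tends to the position at time $s$ of the trajectory of $V$ from $x$, provided that the trajectory exists up to that time. Choose a non-empty open set and $s_0>0$ such that all trajectories from this set exist on $[0,s_0]$. By Vitali's theorem, for $0\le s\le s_0$ the maps $g_k^{\lfloor s/\ep_k\rfloor}$ converge to some $\psi_s\in\Hol(D,D)$, and $\psi_s$ depends continuously on $s$.

The trajectory from any $x\in D$ therefore stays in the compact set $\{\psi_s(x):0\le s\le s_0\}$ for as long as it exists within $[0,s_0]$. Hence it exists on all of $[0,s_0]$. As $s_0$ is independent of $x$, we have $V\in\mathcal F$.

Write $\ph^V_s$ for the flow of $V\in\mathcal F$. The choice $g_k=\ph^V_{1/k}\circ\ph^W_{1/k}$ shows that $\mathcal F$ is closed under addition. If $V_k\in\mathcal F$ and $V_k\to V$, the choice $g_k=\ph^{V_k}_{1/k}$ shows that $V\in\mathcal F$. Clearly $\mathcal F$ is closed under multiplication by non-negative numbers.
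\end{proof}

For an operation $m$ let $A_m(x)$ be the derivative of $m(x,.)$ at $x$. The derivative of $m(.,x)$ at $x$ is then $1-A_m(x)$, so that $A_m=\frac12$ when $m$ is a mean. The next lemma is Koenigs' linearization with a parameter.

\begin{Lemma} \label{koenigs}
Let $m$ be an operation on $D$ such that $A_m$ is a constant scalar $t\in(0,1)$. Define $m_0(x,y)=y$ and $m_{k+1}(x,y)=m(x,m_k(x,y))$. Then the limit
\begin{equation} \label{defX}
X(x,y)=\lim_{k\to\infty}t^{-k}(m_k(x,y)-x),
\end{equation}
computed in any chart at $x$, defines a radial field on $D$.
\end{Lemma}
\begin{proof}
In a chart,
\[
m(x,y)-x=t(y-x)+O(|y-x|^2).
\]
Fix $\tau$ with $t<\tau<\sqrt t$. Near the diagonal $|m(x,y)-x|\le\tau|y-x|$. Thus $m_k(x,y)\to x$ near the diagonal, and by Vitali's theorem locally uniformly on $D\times D$. It follows that $m_k(x,y)-x=O(\tau^k)$ locally uniformly.

Successive terms in (\ref{defX}) therefore differ by $O((\tau^2/t)^k)$, and so the limit exists and is analytic. Since $t^{-k}\tau^{2k}\to0$, it transforms as a tangent vector at $x$. Every term in (\ref{defX}) vanishes at $y=x$ and has $y$-derivative $1$ there, which gives (\ref{radial}). Finally, Lemma \ref{generator} with $g_k=m_k(.,y)$ and $\ep_k=t^k$ shows that $X_y\in\mathcal F$.
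\end{proof}

\begin{Lemma} \label{embed}
Let $X$ be a radial field on $D$, let $a\in D$ and let $\ph$ be the time-one map of $X_a$. There is an analytic map $\sigma:D\to\C^n$ such that $d\sigma(a)$ is invertible and $\sigma\circ\ph=e^{-1}\sigma$. Every such map is injective. In particular, $D$ is biholomorphic to a domain in $\C^n$.
\end{Lemma}
\begin{proof}
The map $\ph$ is injective, fixes $a$ and has derivative $e^{-1}$ there. Just as in the preceding proof, $\ph^k\to a$ and $\sigma=\lim e^k(\ph^k-a)$ exists; it has the stated properties. For any such $\sigma$, if $\sigma(x)=\sigma(x')$ then $\sigma(\ph^k(x))=\sigma(\ph^k(x'))$ for all $k$. Since $\sigma$ is injective near $a$, we have $\ph^k(x)=\ph^k(x')$ for large $k$, and so $x=x'$.
\end{proof}

\section{Construction of the retraction} \label{retraction}
Our convex domain will consist of forward complete vector fields.

\begin{Lemma} \label{zero}
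Let $X$ be a radial field on $D$, let $\Omega$ be a convex domain in a complex Banach space and let $h:D\to\Omega$ be analytic. Suppose that there is a complex-affine map $u\mapsto V_u$ from $\Omega$ into $\mathcal F$ such that $V_{h(y)}=X_y$ for all $y\in D$. Then there is an analytic map $f:\Omega\to D$ such that $f\circ h=\id_D$.
\end{Lemma}
\begin{proof}
Let $\Phi_k(u,.)$ be the time-$k$ map of $V_u$. Fix $a\in D$ and let $L$ be any finite-dimensional complex affine subspace through $h(a)$. Each $\Phi_k$ is analytic on the connected manifold $(\Omega\cap L)\times D$.

The map $\Phi_1(h(a),.)$ fixes $a$ and has derivative $e^{-1}$ there. Hence there is a closed coordinate ball about $a$ which $\Phi_1(u,.)$ maps into itself as a strict contraction, for all $u\in L$ near $h(a)$. Thus $\Phi_k(u,x)$ converges on a non-empty open subset of $(\Omega\cap L)\times D$ to a limit independent of $x$. By Vitali's theorem and the identity theorem, the same is true on the whole of $(\Omega\cap L)\times D$. We may therefore define
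\[
f(u)=\lim_{k\to\infty}\Phi_k(u,x),\qquad u\in\Omega,
\]
using any $x\in D$, and $f$ is analytic on every finite-dimensional slice of $\Omega$.

If the ball of radius $R$ about $u$ lies in $\Omega$, then the discs $\zeta\mapsto f(u+R\zeta v)$, $\|v\|=1$, have a common centre. By tautness they are equicontinuous at $0$. Hence $f$ is continuous, and so analytic. Since $X_y$ vanishes at $y$, the choice $x=y$ gives $f(h(y))=y$.
\end{proof}

\begin{Corollary} \label{finite}
Suppose that $D$ has a radial field of the form
\begin{equation} \label{finiterank}
X(x,y)=V_0(x)+\sum_{l=1}^Mh_l(y)V_l(x),
\end{equation}
where $V_l\in\mathcal X$ and $1,h_1,\dots,h_M$ are linearly independent bounded analytic functions. Then $D$ is an analytic retract of a bounded convex domain in $\C^M$.
\end{Corollary}
\begin{proof}
Let $h=(h_1,\dots,h_M)$ and let $\Omega$ be the convex hull of $h(D)$. For every non-zero linear functional $\ell$ the function $\ell\circ h$ is non-constant, hence open. So no point of $h(D)$ lies on a supporting hyperplane of $\Omega$. It follows that $h(D)$ lies in the interior of $\Omega$, and therefore that $\Omega$ is open. For $u\in\Omega$ the field $V_0+\sum u_lV_l$ is a convex combination of fields $X_y$, and so belongs to $\mathcal F$. Apply Lemma \ref{zero}.
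\end{proof}

In general we must find a norm for which the convex hull of the fields $X_y$ has interior. Analyticity in $y$ provides one.

\begin{Theorem} \label{banach}
If $D$ has a radial field then $D$ is an analytic retract of a convex domain in a complex Banach space.
\end{Theorem}
\begin{proof}
Fix $a\in D$, let $h(y)=X_y-X_a$ and let $K$ be the closed convex hull of $h(D)$ in $\mathcal X$. Then $0\in K$, and $X_a+K\subset\mathcal F$ by Lemma \ref{generator}.

Let $L_1,L_2,\dots$ be compact sets whose interiors exhaust $D$. The analytic functions $g$ on $D$ with $g(a)=0$ and $\re g\le1$ form a locally bounded family; say $|g|\le C_j$ on $L_j$. This applies to $g=\ell\circ h$ whenever $\ell$ is a continuous linear functional on $\mathcal X$ with $\re\ell\le1$ on $K$. By the Hahn--Banach theorem,
\[
\zeta h(y)\in K\qquad\mbox{for } y\in L_j,\ |\zeta|\le1/C_j.
\]
Choose $c_j\in(0,1/C_j]$ so small that the set
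\[
\{\zeta h(y): y\in L_j,\ |\zeta|\le c_j,\ j\ge1\}
\]
is bounded in $\mathcal X$; this is possible because $\mathcal X$ is metrizable. Its closed convex hull $B$ is a closed, bounded, balanced, convex subset of $K$. Hence $B$ is the closed unit ball of a Banach space $\mathcal B$ continuously embedded in $\mathcal X$.

The map $h:D\to\mathcal B$ is locally bounded. It becomes analytic on composition with any continuous functional on $\mathcal X$, and these functionals determine the norm of $\mathcal B$ since $B$ is closed in $\mathcal X$. Therefore $h$ is analytic as a map into $\mathcal B$.

Let $\Omega$ be the interior of $K\cap\mathcal B$ in $\mathcal B$. It is a convex domain that contains $0$, and its closure contains $h(D)$. If $h(y)\notin\Omega$ for some $y$, there is $\ell\in\mathcal B^*$ with $\re\ell<1$ on $\Omega$ and $\re\ell(h(y))=1$. Then $\re\ell\circ h$ attains its maximum and so is identically $1$, whereas $h(a)=0$. Thus $h(D)\subset\Omega$, and Lemma \ref{zero} applies with $V_u=X_a+u$.
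\end{proof}

\section{Exhaustion by finite-dimensional retracts} \label{exhaust}
In this section $D$ has a radial field $X$. By Lemma \ref{embed} we may suppose that $D\subset\C^n$. We wish to replace $X$ by a field of the form (\ref{finiterank}). Approximation can destroy forward completeness, so we first construct subdomains that are strictly convex with respect to $X$.

For $a,x\in D$ let
\[
\delta(a,x)=\inf\{r\in[0,1): \al(0)=a,\ \al(r)=x\mbox{ for some }\al\in\Hol(\D,D)\};
\]
thus $\tanh^{-1}\delta$ is the Lempert function. By tautness the infimum is attained, and the sets $\{x:\delta(a,x)\le r\}$, $r<1$, are compact.

Dineen, Timoney and Vigu\'e \cite{DTV} extended Lempert's theorem to infinite dimensions: {\em on a convex domain in a complex Banach space the Lempert function equals the Carath\'eodory pseudodistance}. This equality passes to retracts, and so Theorem \ref{banach} gives
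\begin{equation} \label{lempert}
\delta(a,x)=\max\{|F(x)|:F\in\Hol(D,\D),\ F(a)=0\}.
\end{equation}
In particular $\delta$ is continuous, and $\delta(a,.)$ is plurisubharmonic and locally Lipschitz, uniformly in $a$. For a locally Lipschitz real function $u$ put
\[
\partial^+u(x;v)=\limsup_{s\downarrow0}\frac{u(x+sv)-u(x)}s.
\]

\begin{Lemma} \label{power}
For every compact $K\subset D$ there is an integer $N\ge2$ such that the functions $u_a=\delta(a,.)^N$ satisfy
\begin{equation} \label{cvx}
\partial^+u_a(x;X(x,y))\le u_a(y)-u_a(x)\qquad\mbox{for all } a,x,y\in K.
\end{equation}
\end{Lemma}
\begin{proof}
Fix $0<r_1<r_2<r_3<1$ with $\delta\le r_1$ on $K\times K$. Constants denoted by $C$ are independent of $a,x,y\in K$. Let $r=\delta(a,x)$, $\rho=\delta(a,y)$ and $v=X(x,y)$. If $r=0$ the left side of (\ref{cvx}) is zero, so we assume $r>0$.

Choose $s_j\downarrow0$ that realize the upper derivative of $\delta(a,.)$ at $x$ in the direction $v$. By (\ref{lempert}) there are $F_j\in\Hol(D,\D)$ with $F_j(a)=0$ and $F_j(x+s_jv)=\delta(a,x+s_jv)$. Then
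\[
\delta(a,x+s_jv)-\delta(a,x)\le\re\left(F_j(x+s_jv)-F_j(x)\right).
\]
A limit $F$ of a subsequence therefore satisfies
\begin{equation} \label{danskin}
F(a)=0,\qquad F(x)=r,\qquad \partial^+\delta(a,.)(x;v)\le\re dF(x)v.
\end{equation}
Choose $\al,\beta\in\Hol(\D,D)$ with $\al(0)=\beta(0)=a$, $\al(r)=x$ and $\beta(\rho)=y$. By Schwarz' Lemma $F\circ\al=\id_\D$. Define
\[
Y(\zeta,\eta)=dF(\al(\zeta))X(\al(\zeta),\beta(\eta)),\qquad q(\zeta,\om)=-\frac{Y(\zeta,\om\zeta)}\zeta.
\]
By (\ref{radial}), $q$ is analytic for $|\zeta|<1$, $|\om\zeta|<1$, and $q(0,\om)=1-b\om$ where $b=(F\circ\beta)'(0)$. In view of (\ref{danskin}) it suffices to find $N$ such that
\begin{equation} \label{goal}
\re q(r,\om)\ge\frac{1-\om^N}N\qquad\mbox{for } 0\le\om\le r_1/r,
\end{equation}
for then the left side of (\ref{cvx}) is at most $-Nr^N\re q(r,\rho/r)\le\rho^N-r^N$.

Let $|\om|\le1$. Move $\al(\zeta)$ for time $s$ along the field $X_{\beta(\om\zeta)}$ and then apply $F$. As a function of $\zeta$ the result is an analytic self-map of $\D$ that fixes $0$, and it equals $\zeta(1-sq(\zeta,\om)+o(s))$. By Schwarz' Lemma,
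\begin{equation} \label{positive}
\re q(\zeta,\om)\ge0\qquad\mbox{for }|\zeta|<1,\ |\om|\le1.
\end{equation}

For $|\zeta|,|\eta|\le r_3$ the points $\al(\zeta),\beta(\eta)$ lie in a fixed compact set, so that $|Y(\zeta,\eta)|\le C\max\{|\zeta|,|\eta|\}$. Hence $|q(\zeta,\om)|\le C\max\{1,|\om|\}$ when $|\zeta|,|\om\zeta|\le r_3$. Put
\[
A(\zeta)=q(\zeta,1),\qquad B(\zeta)=-\frac{\partial q}{\partial\om}(\zeta,1).
\]
For $|\zeta|\le r_2$ and $|\om\zeta|\le r_3$ we have $|A(\zeta)|,|B(\zeta)|\le C$ and
\begin{equation} \label{taylor}
|q(\zeta,\om)-A(\zeta)-B(\zeta)(1-\om)|\le C|1-\om|^2.
\end{equation}
This follows from Cauchy's estimates when $\om$ is near $1$, and from the bound on $q$ otherwise.

Let $\kappa=\re A(r)$. By (\ref{positive}) and Harnack's inequality, $0\le\re A(\zeta)\le C\kappa$ for $|\zeta|\le r_2$. On putting $\om=e^{i\theta}$ in (\ref{positive}) and (\ref{taylor}) we obtain
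\[
0\le C\kappa+\theta\im B(\zeta)+C\theta^2\qquad\mbox{for all real }\theta.
\]
Hence $|\im B(\zeta)|\le C\sqrt\kappa$ for $|\zeta|\le r_2$, and so $|B(r)-B(0)|\le C\sqrt\kappa$. Now $B(0)=b$ and $0\le1-\re b=\re A(0)\le C\kappa$. Since $\kappa$ is bounded, it follows that $|\re B(r)-1|\le C\sqrt\kappa$. For $0\le\om\le r_1/r$, inequality (\ref{taylor}) now gives
\begin{align}
\re q(r,\om)&\ge\kappa+(1-\om)-C\sqrt\kappa\,|1-\om|-C(1-\om)^2\nonumber\\
&\ge(1-\om)-C_1(1-\om)^2, \label{second}
\end{align}
where $C_1\ge1$ is independent of $a,x,y$.

Let $\tau_0=1/(2C_1)$ and take $N\ge8C_1/(1-r_1)$. We check (\ref{goal}) in three ranges.

If $\om\ge1$ then $(1-\om^N)/N\le(1-\om)-\frac12(N-1)(1-\om)^2$, and (\ref{second}) suffices.

If $\om=1-\tau$ with $0\le\tau\le\tau_0$, consider $N^{-1}\sum_{j=0}^{N-1}(1-\tau)^j$. This convex function of $\tau$ equals $1$ at $0$ and is at most $1/(N\tau_0)\le\frac12$ at $\tau_0$. It is therefore at most $1-C_1\tau$, and again (\ref{second}) suffices.

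If $0\le\om\le1-\tau_0$, Harnack's inequality in each variable gives
\[
\re q(r,\om)\ge\tfrac14\tau_0(1-r_1)\re q(0,0)\ge1/N. \qedhere
\]
\end{proof}

Averaging over the base point makes the convexity strict.

\begin{Lemma} \label{strict}
Let $K$ be a compact subset of a relatively compact open set $U\subset D$, and let $u_a$ be as in Lemma \ref{power} for the set $\bar U$. Let
\[
w(x)=\int_Uu_a(x)^2\,da,
\]
the integral being with respect to Lebesgue measure. There is $c>0$ such that
\[
\partial^+w(x;X(x,y))\le w(y)-w(x)-c|x-y|^2\qquad\mbox{for all }x,y\in K.
\]
\end{Lemma}
\begin{proof}
By (\ref{cvx}) and Fatou's lemma,
\[
\partial^+w(x;X(x,y))\le\int_U2u_a(x)(u_a(y)-u_a(x))\,da=w(y)-w(x)-J(x,y),
\]
where $J(x,y)=\int_U(u_a(y)-u_a(x))^2\,da$. The function $J$ is continuous on $U\times U$ and positive off the diagonal. By (\ref{radial}) it is therefore enough to show that $J\ge c'|X|^2$ on $K\times K$ for some $c'>0$.

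Let $K'\subset U$ be a compact neighbourhood of $K$. By (\ref{radial}) and the inverse function theorem, there is $s>0$ with the following property. For each $x\in K'$ and each unit vector $v$, the ball of radius $3s$ about $x$ lies in $U$ and contains a point $z$ with
\[
X(x,z)=-sv,\qquad \tfrac12s\le|z-x|\le2s.
\]
By uniform continuity there are $b>0$ and $\eta\in(0,s)$, independent of $x$ and $v$, such that $u_a(x)-u_a(z)\ge b$ whenever $|a-z|<\eta$. If such a $u_a$ is differentiable at $x$, then (\ref{cvx}) for the pair $x,z$ gives $du_a(x)v\ge b/s$.

Given $y\in U$ with $X(x,y)\ne0$, take $v=X(x,y)/|X(x,y)|$. Then (\ref{cvx}) for the pair $x,y$ gives
\[
u_a(y)-u_a(x)\ge(b/s)|X(x,y)|.
\]
By the theorems of Rademacher and Fubini, for almost every $x$ the function $u_a$ is differentiable at $x$ for almost every $a$. On integrating over $|a-z|<\eta$ we obtain $J(x,y)\ge c'|X(x,y)|^2$ for almost every $x\in K'$ and all $y\in U$. By continuity this holds on $K\times K$.
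\end{proof}

\begin{Theorem} \label{exhaustion}
Every compact subset of $D$ lies in a relatively compact subdomain of $D$ which is an analytic retract of a bounded convex domain of finite dimension.
\end{Theorem}
\begin{proof}
Fix $a\in D$. The given set lies in the connected set $B_0=\{\delta(a,.)<r_0\}$ for some $r_0<1$. Take $r'\in(r_0,1)$, let $K=\{\delta(a,.)\le r'\}$ and apply Lemma \ref{strict}. Put
\[
u=u_a+\theta w,\qquad c_0=\tfrac12(r_0^N+r'^N),
\]
where $\theta>0$ is so small that $u<c_0$ on $B_0$. Let $D'$ be the component of $\{u<c_0\}$ that contains $B_0$. Then $D'\subset K$, and $D'$ is taut because $u$ is continuous and plurisubharmonic. On $K\times K$,
\[
\partial^+u(x;X(x,y))\le u(y)-u(x)-\theta c|x-y|^2.
\]

Finite sums of products $g(x)h(y)$ of analytic functions are dense in the analytic functions on $D\times D$. Approximate the components of $X$ by such sums, uniformly on a neighbourhood of $K\times K$, to obtain $X'$, and let
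\[
\tilde X(x,y)=X'(x,y)-X'(x,x)-\left(\frac{\partial X'}{\partial y}(x,x)-1\right)(y-x).
\]
Then $\tilde X$ satisfies (\ref{radial}) and has the form (\ref{finiterank}) on $D'$. The difference $\tilde X-X$ vanishes to second order on the diagonal, so by Cauchy's estimates it can be made less than any given multiple of $|x-y|^2$ on $K\times K$. Since $u$ is Lipschitz near $K$, a sufficiently good approximation satisfies
\[
\partial^+u(x;\tilde X(x,y))\le u(y)-u(x),\qquad x,y\in K.
\]
For $x,y\in D'$ the trajectory of $\tilde X_y$ from $x$ consequently stays in the compact subset of $D'$ on which $u\le\max\{u(x),u(y)\}$. Thus $\tilde X$ is a radial field on $D'$, and Corollary \ref{finite} applies.
\end{proof}

\section{General operations} \label{all}
An operation can be substituted into itself in many ways. On a taut manifold all the resulting maps lie in a compact set, and this restricts $A_m$ severely.

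\begin{Lemma} \label{spectrum}
Let $m$ be an operation on $D$. The eigenvalues of $A_m(x)$ lie in $[0,1]$ and do not depend on $x$. If $D$ is not biholomorphic to a product then $A_m$ is a constant scalar.
\end{Lemma}
\begin{proof}
Write $A=A_m$. If $m',m''$ are operations then so is $m(m',m'')$, and the corresponding derivative is $(1-A)A_{m'}+AA_{m''}$. The two projections have derivatives $0$ and $1$. For $J\subset\mathbb Z$ let
\[
p_{k,J}(\tau)=\sum_{j\in J,\ 0\le j\le k}\binom kj\tau^j(1-\tau)^{k-j}.
\]
Since $p_{k,J}=(1-\tau)p_{k-1,J}+\tau p_{k-1,J-1}$, induction shows that each $p_{k,J}(A)$ is the derivative of an operation. The set of operations is compact, by tautness. Hence, for fixed $x$, the matrices $p_{k,J}(A(x))$ are bounded independently of $k$ and $J$.

Let $t$ be an eigenvalue of $A(x)$. On summing over singletons $J$ we find that $(|t|+|1-t|)^k=O(k)$, and so $t\in[0,1]$. The coefficients of the characteristic polynomial of $A(x)$ are thus real-valued analytic functions of $x$, and so are constant.

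Suppose first that there is just one eigenvalue $t$. If $A(x)\ne t$, there is a vector $v$ with $(A(x)-t)v\ne0=(A(x)-t)^2v$. For every polynomial $p$,
\[
p(A(x))v=p(t)v+p'(t)(A(x)-t)v,
\]
and so the numbers $p_{k,J}'(t)$ are bounded. For $t=0$ or $1$ this is contradicted by $(1-\tau)^k$ or $\tau^k$. For $0<t<1$ and $J=\{j:j>tk\}$ we have
\[
p'_{k,J}(t)=\frac1{t(1-t)}\sum_{j>tk}(j-tk)\binom kjt^j(1-t)^{k-j},
\]
which tends to infinity by the central limit theorem. Hence $A=t$.

Now suppose that there are at least two eigenvalues; we show that $D$ is a product. Choose $\theta$, not an eigenvalue, with eigenvalues on both sides of it, and let $p_k=p_{k,J}$ with $J=\{j:j>\theta k\}$. For $s>1$,
\[
|p_k(\tau)|\le\left(s^{-\theta}(s|\tau|+|1-\tau|)\right)^k.
\]
On taking $s$ close to $1$ we see that $p_k\to0$ uniformly on a complex neighbourhood of each eigenvalue less than $\theta$. Similarly $p_k\to1$ near the other eigenvalues. Fix $a\in D$. By compactness there is an operation $m_*$ for which $Q=A_{m_*}(a)$ is an idempotent different from $0$ and $1$.

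The analytic self-maps of $D$ that fix $a$ with derivative $Q$ form a compact semigroup, which contains $m_*(a,.)$. It therefore contains an idempotent $\rho_2$. In the same way there is an idempotent $\rho_1$ that fixes $a$ with derivative $1-Q$. The image of an analytic idempotent is a closed submanifold whose tangent space is the range of the derivative \cite[Chapter 2.1]{Aba}. So the manifolds $D_j=\rho_j(D)$ have positive dimensions with sum $n$.

Let $\rho=(\rho_1,\rho_2):D\to D_1\times D_2$. The map $m_*\circ\rho$ fixes $a$ with derivative $(1-Q)^2+Q^2=1$, and by Cartan's theorem it is the identity. Hence $\rho$ is injective and $\rho(D)$ is open. The map $\rho\circ m_*$ is the identity on $\rho(D)$, and therefore on $D_1\times D_2$. Thus $\rho$ is biholomorphic.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}.}
(1)$\Rightarrow$(2) If $f\circ h=\id_D$ and $\Omega$ is convex then
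\begin{equation} \label{midpoint}
m(x,y)=f\left(\tfrac12(h(x)+h(y))\right)
\end{equation}
is a mean.\\
(2)$\Rightarrow$(3) is Lemma \ref{koenigs} with $t=\frac12$.\\
(3)$\Rightarrow$(1) is Theorem \ref{banach}.\\
(3)$\Rightarrow$(1$^\prime$) follows by repeated use of Theorem \ref{exhaustion}.\\
(1$^\prime$)$\Rightarrow$(2) Each domain in the sequence has a mean, by (\ref{midpoint}). Regard these means as maps into $D$. No subsequence is compactly divergent, since they all send $(x,x)$ to $x$. By tautness and a diagonal argument, a subsequence converges to a mean on $D$.\\
(2)$\Rightarrow$(4) holds because a projection is not symmetric.\\
(4)$\Rightarrow$(3) Suppose that $D$ is not a product and let $m$ be as in (4). By Lemma \ref{spectrum}, $A_m$ is a constant $t\in[0,1]$. By Cartan's theorem $t=1$ would give $m(x,.)=\id_D$ for all $x$, and $t=0$ would give $m(.,y)=\id_D$ for all $y$. So $0<t<1$, and Lemma \ref{koenigs} applies. \hfill$\Box$

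\begin{Remark} \rm
(i) By (\ref{lempert}), the conclusion of Lempert's theorem holds on every taut manifold that has a mean.\\
(ii) The convex domain in condition (1) is not asserted to be bounded, and we do not know whether it can always be taken to have finite dimension.
\end{Remark}

\section{Convex realizations} \label{convex}
A mean $m$ is {\em bisymmetric} if, for all $x,x',y,y'$,
\[
m(m(x,x'),m(y,y'))=m(m(x,y),m(x',y')).
\]

\begin{Theorem} \label{bisym}
A taut manifold is biholomorphic to a convex domain if and only if it has a bisymmetric mean.
\end{Theorem}
\begin{proof}
The midpoint is bisymmetric. Conversely, let $m$ be a bisymmetric mean on the taut manifold $D$, define $m_k$ and $X$ as in Lemma \ref{koenigs}, fix $a\in D$ and let $\sigma(y)=X(a,y)$. Bisymmetry with $x=x'=a$ gives, by induction,
\[
m_k(a,m(y,y'))=m(m_k(a,y),m_k(a,y')).
\]
Subtract $a$, multiply by $2^k$ and let $k\to\infty$ to obtain
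\begin{equation} \label{hom}
\sigma(m(y,y'))=\tfrac12(\sigma(y)+\sigma(y')).
\end{equation}
Consequently $\sigma(m_k(x,y))=\sigma(x)+2^{-k}(\sigma(y)-\sigma(x))$, and so
\[
d\sigma(x)X(x,y)=\sigma(y)-\sigma(x).
\]
On taking $y=a$ we see that $\sigma\circ\ph=e^{-1}\sigma$, where $\ph$ is the time-one map of $X_a$. Since $d\sigma(a)=1$, Lemma \ref{embed} shows that $\sigma$ is injective. Its image is open and, by (\ref{hom}), closed under midpoints. It is therefore convex.
\end{proof}

To show that bisymmetry cannot always be arranged we need a rigidity property of means near a flat piece of boundary. For convex mappings of polydiscs and of symmetric domains, related rigidity theorems are due to Suffridge \cite{Suf} and to Mok and Tsai \cite{MT}.

Let $m$ be a mean on a domain $D\subset\C^2$. For an analytic function $f$ on $D$, define a symmetric bilinear form $Hf(x)$ on $T_xD$ by
\[
\tfrac12(f(x)+f(y))-f(m(x,y))=\tfrac18Hf(x)(y-x,y-x)+O(|y-x|^3).
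\]
The left side vanishes to second order on the diagonal, so $Hf$ is analytic and independent of the chart. If $m$ is the midpoint then $Hf$ is the usual complex Hessian. In general
\begin{equation} \label{chain}
H(\chi\circ f)=\chi'(f)Hf+\chi''(f)\,df\otimes df.
\end{equation}
We say that $f:D\to\D$ {\em defines a face} of $D$ if $f$ extends analytically to a neighbourhood $U$ of some $p\in\partial D$, with $|f(p)|=1$, $df(p)\ne0$ and $D\cap U=\{x\in U:|f(x)|<1\}$.

\begin{Lemma} \label{face}
Let $f$ define a face of $D\subset\C^2$.
\begin{enumerate}
\item[\rm(1)] For every mean on $D$, $Hf(x)(v,.)=0$ whenever $df(x)\ne0$ and $df(x)v=0$.
\item[\rm(2)] If $F$ maps $D$ biholomorphically onto a convex domain and $df(x_0)\neq0$, then there is a non-zero linear functional $\ell$ such that $\ell\circ F$ is an analytic function of $f$ near $x_0$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(1) Let $\Pi$ be the right half plane and let $\zeta:D\to\Pi$ be a Cayley transform of $f$ with $\zeta(p)=0$. Complete $\zeta$ to a chart $(\zeta,w)$ at $p$ with image $\{|\zeta|<\ep,\ |w|<1\}$, in which $D$ is given by $\re\zeta>0$. We claim that $H\zeta(\partial_\zeta,\partial_w)$ and $H\zeta(\partial_w,\partial_w)$ tend to zero at every point of the chart at which $\re\zeta=0$.

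Let $(s_k+i\tau_k,w_k)$, with $s_k>0$, tend to such a point $(i\tau,w_\infty)$. Put $S_k(\xi,w)=(i\tau_k+s_k\xi,w)$ and
\[
g_k(\xi,w,\xi',w')=s_k^{-1}\left(\zeta\big(m(S_k(\xi,w),S_k(\xi',w'))\big)-i\tau_k\right).
\]
On each compact subset of $(\Pi\times\D)^2$ the $g_k$ are eventually defined. They have positive real part, are symmetric in the two points and equal $\xi$ on the diagonal. A subsequence converges to an analytic $g:(\Pi\times\D)^2\to\Pi$ with the same properties.

The self-map $(\xi,w,w')\mapsto(g(\xi,w,\xi,w'),w,w')$ of $\Pi\times\D^2$ fixes $(1,0,0)$, and by symmetry its derivative there is $1$. By Cartan's theorem $g(\xi,w,\xi,w')=\xi$. For fixed $w,w'$, therefore, $g$ is an operation on $\Pi$. By Lemma \ref{spectrum} the analytic function $\frac{\partial g}{\partial\xi'}(\xi,w,\xi,w')$ takes values in $[0,1]$, and so it is constantly $\frac12$. Hence $\frac12(\xi+\xi')-g$ is divisible by $(\xi'-\xi)^2$.

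Fix $(\xi,w)=(1,w_k)$ and expand $\frac12(\xi+\xi')-g_k$ in powers of $\xi'-\xi$ and $w'-w$. The coefficients of $(\xi'-\xi)(w'-w)$ and $(w'-w)^2$ are
\[
\tfrac14H\zeta(\partial_\zeta,\partial_w)\quad\mbox{and}\quad\tfrac18s_k^{-1}H\zeta(\partial_w,\partial_w),
\]
evaluated at $(s_k+i\tau_k,w_k)$. Both tend to zero along the subsequence. Since the original sequence was arbitrary, the claim follows.

By the reflection principle in $\zeta$, both functions vanish identically in the chart. By (\ref{chain}), $Hf(v,.)$ vanishes on an open set, where $v=(\partial_2f,-\partial_1f)$. It therefore vanishes on $D$.

(2) Apply (1) to the midpoint transported by $F$, and let $g=f\circ F^{-1}$. Near $F(x_0)$ the Hessian of $g$ is a multiple of $dg\otimes dg$. Every partial derivative of $dg$ is thus proportional to $dg$, and so $dg$ is proportional to a constant functional $\ell$.
\end{proof}

Three faces give three foliations, and a convex realization must straighten each of them into parallel lines. The classical obstruction to doing so is the curvature of the $3$-web they form \cite{BB}. We now show that this curvature is no obstruction to being a retract.

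\begin{Theorem} \label{example}
Let $P(z)=z_1+z_2+\frac1{10}z_1^2z_2$. The domain
\[
D_*=\{z\in\D^2:|P(z)|<1\}
\]
is an analytic retract of a bounded convex domain in $\C^7$, and is not biholomorphic to any convex domain. There are also bounded strongly pseudoconvex domains in $\C^2$, with real-analytic boundary, that have both these properties.
\end{Theorem}
\begin{proof}
Write $\ep=\frac1{10}$, $f_1=z_1$, $f_2=z_2$ and $f_3=P$. For $z\in D_*$ and $0\le t<1$ we have $|P(tz)|\le t+\ep t(1-t^2)<1$, so $D_*$ is starlike. It is taut, being biholomorphic to a closed submanifold of $\D^3$.

For $x,y\in D_*$ let $d_j=f_j(y)-f_j(x)$. Let $P_1=1+2\ep x_1x_2$ and $P_2=1+\ep x_1^2$ be the partial derivatives of $P$ at $x$, and let
\[
R=1+\ep y_2(x_1+y_1)=P_1+2\ep x_1d_2+\ep y_2d_1.
\]
Then $d_3=Rd_1+P_2d_2$, and so
\begin{align*}
d_3&=P_1d_1+P_2d_2+2\ep x_1d_1d_2+\ep y_2d_1^2,\\
d_3^2&=2P_1P_2d_1d_2+(R^2+2\ep P_2y_2d_2)d_1^2+P_2(P_2+4\ep x_1d_1)d_2^2.
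\end{align*}
Define
\[
\al_3=-\frac{\ep x_1}{P_1P_2},\qquad \al_2=\al_3(P_2+4\ep x_1d_1),\qquad
\al_1=\frac{\ep y_2+\al_3(R^2+2\ep P_2y_2d_2)}{P_1}.
\]
The two identities combine to give
\begin{equation} \label{web}
d_3+\al_3d_3^2=P_1(d_1+\al_1d_1^2)+P_2(d_2+\al_2d_2^2).
\end{equation}
Since $|P_1|\ge0.8$, $0.9\le|P_2|\le1.1$, $|R|\le1.2$ and $|d_j|\le2$, we have
\[
|\al_3|<0.14,\qquad|\al_2|<0.27,\qquad|\al_1|<0.46.
\]

Let $X(x,y)=(d_1+\al_1d_1^2,\ d_2+\al_2d_2^2)$. By (\ref{web}), $df_j(x)X(x,y)=d_j+\al_jd_j^2$ for all three values of $j$. The derivative of $|f_j|^2$ along $X_y$ is therefore
\begin{align}
2\re\overline{f_j(x)}(d_j+\al_jd_j^2)&\le|f_j(y)|^2-|f_j(x)|^2-(1-2|\al_j|)|d_j|^2\nonumber\\
&\le|f_j(y)|^2-|f_j(x)|^2. \label{inward}
\end{align}
So trajectories stay in compact sets, and $X$ is a radial field on $D_*$.

Let
\[
h(y)=(y_1,\ y_2,\ y_1y_2,\ y_2^2,\ y_1y_2^2,\ P(y),\ P(y)^2).
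\]
The second component of $X$ and the left side of (\ref{web}) are affine functions of $h(y)$, with coefficients analytic in $x$. By (\ref{web}), so is the first component of $X$. Corollary \ref{finite} shows that $D_*$ is a retract of a bounded convex domain in $\C^7$.

Suppose that $F$ maps $D_*$ biholomorphically onto a convex domain. The functions $f_1,f_2,f_3$ define faces of $D_*$ at the points $(1,-\frac12)$, $(-\frac12,1)$ and $(t,t)$ respectively, where $t>0$ and $2t+\ep t^3=1$. Lemma \ref{face} with $x_0=0$ provides functionals $\ell_1,\ell_2,\ell_3$. They are pairwise independent because the $df_j(0)$ are, and so we can scale them to satisfy $\ell_1+\ell_2=\ell_3$. Near $0$ we then have
\begin{equation} \label{abel}
g_1(z_1)+g_2(z_2)=g_3(P(z))
\end{equation}
for analytic functions $g_j$ with $g_j'(0)\ne0$. Hence $\partial_1P/\partial_2P=g_1'(z_1)/g_2'(z_2)$, and so $\partial_1\partial_2\log(\partial_1P/\partial_2P)=0$. But the value of this derivative at $0$ is $2\ep$, a contradiction.

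Finally, let
\[
u_k=\sum_{j=1}^3\left(|f_j|^{2k}+k^{-1}|f_j|^2\right),\qquad D_k=\{z\in\C^2:u_k(z)<1\}.
\]
The $u_k$ are strictly plurisubharmonic, and the $D_k$ are relatively compact in $D_*$ and increase to $D_*$. Since $\tau^k+\tau/k$ is convex and increasing for $\tau\ge0$, inequality (\ref{inward}) gives
\[
du_k(x)X(x,y)\le u_k(y)-u_k(x).
\]
The case $y=0$ shows that $D_k$ is connected and that $du_k\neq0$ on $\partial D_k$. The general case shows that $X$ is a radial field on $D_k$. So $D_k$ is strongly pseudoconvex with real-analytic boundary, and is a retract of a bounded convex domain in $\C^7$.

If infinitely many $D_k$ were biholomorphic to convex domains, a subsequence of their bisymmetric means would converge to a bisymmetric mean on $D_*$. By Theorem \ref{bisym} this is impossible.
\end{proof}

\begin{Remark} \rm
(i) It follows that the fixed point set of an analytic self-map of a bounded convex domain need not be biholomorphic to a convex domain. It also follows that no property inherited by retracts can characterize convex domains up to biholomorphism.\\
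(ii) For the tube $\{z\in\C^2:\re z_1>0,\ \re z_2>0,\ \re(z_1+z_2)<1\}$, Lemma \ref{face} leads to equation (\ref{abel}) with $P=z_1+z_2$. Then $g_1'(z_1)=g_2'(z_2)$, and so every biholomorphic map onto a convex domain is affine. This convex domain is thus biholomorphic to a bounded domain, but to no bounded convex domain.
\end{Remark}

\section{The retraction problem for the tetrablock} \label{tetrablock}
We need the following facts from \cite[Theorems 2.2, 2.4, 2.9 and Lemma 3.4]{AWY}. A point $x$ belongs to $\E$ if and only if
\begin{equation} \label{crit}
|x_1-\bar x_2x_3|+|x_2-\bar x_1x_3|<1-|x_3|^2.
\end{equation}
The closure $\bar\E$ is polynomially convex, and consists of the points $(a_{11},a_{22},\det A)$ with $A=[a_{ij}]$ a $2\times2$ contraction. If $x\in\bar\E$ and $\la\in\D$ then $(\la x_1,\la x_2,\la^2x_3)\in\E$. An analytic disc in $\bar\E$ that meets $\E$ lies in $\E$, and so $\E$ is taut by Montel's theorem.

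We take the symmetrised bidisc in the form
\[
\G=\{(a,p):(a,a,p)\in\E\}=\{(\tfrac12(z+w),zw):z,w\in\D\}.
\]
By (\ref{crit}) and the triangle inequality, $x\mapsto(\frac12(x_1+x_2),x_3)$ maps $\E$ into $\G$. Thus $\G$ is taut and is an analytic retract of $\E$.

\begin{Lemma} \label{nomean}
$\G$ has no mean.
\end{Lemma}
\begin{proof}
Let $\Gamma=\{(a,p):(a,a,p)\in\bar\E\}$ and write $\la\cdot(a,p)=(\la a,\la^2p)$. The set $\Gamma$ is polynomially convex and invariant under this action of $\T$, and its points satisfy
\begin{equation} \label{critG}
2|a-\bar ap|\le1-|p|^2.
\end{equation}
Suppose that $m$ is a mean on $\G$. Its Taylor series at the origin begins
\[
m(x,y)=\tfrac12(x+y)+Q(\tfrac12(x-y))+\cdots,
\]
where $Q$ is a homogeneous quadratic map. Let $c$ be the second component of $Q(1,0)$.

Given $x=(a,p)$ and $y=(a',p')$ in $\Gamma$, let $g(\la)=m(\la\cdot x,\la\cdot y)$ for $\la\in\D$. The map $\tilde g(\la)=(g_1(\la)/\la,\ g_2(\la)/\la^2)$ is analytic on $\D$. For $|\la|=r<1$ we have $r\cdot\tilde g(\la)\in\Gamma$, and so $r\cdot\tilde g(0)\in\Gamma$ by polynomial convexity. Letting $r\to1$, we obtain
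\[
\tilde g(0)=\left(\frac{a+a'}2,\ \frac{p+p'}2+c\left(\frac{a-a'}2\right)^2\right)\in\Gamma.
\]
Take $x=(1,1)$ and apply (\ref{critG}). The choice $y=(-1,1)$ gives $|1+c|\le1$, and $y=(0,-1)$ gives $|1-\frac14c|\le1$. Hence $c=0$. The choice $y=(i,-1)$ then gives $(\frac12(1+i),0)\in\Gamma$, contrary to (\ref{critG}).
\end{proof}

\begin{Theorem} \label{tetra}
Neither $\E$ nor $\G$ is an analytic retract of a convex domain in any complex Banach space, and neither is an increasing union of such retracts. The only analytic maps $m:\E\times\E\to\E$ that satisfy $m(x,x)=x$ are the two coordinate projections.
\end{Theorem}
\begin{proof}
A mean on $\E$ would induce one on its retract $\G$, so neither domain has a mean. The first assertion follows as in the implications (1)$\Rightarrow$(2) and (1$^\prime$)$\Rightarrow$(2) of Theorem \ref{main}. For the second it is enough, by the same theorem, to show that $\E$ is not a product.

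The Schwarz lemma for the tetrablock \cite[Theorem 1.2]{AWY} states that
\[
\delta(0,x)=\max\left\{\frac{|x_1-\bar x_2x_3|+|x_1x_2-x_3|}{1-|x_2|^2},\ \frac{|x_2-\bar x_1x_3|+|x_1x_2-x_3|}{1-|x_1|^2}\right\}.
\]
Hence $\delta(0,x)=\|x\|+O(|x|^2)$, where $\|x\|=\max\{|x_1|,|x_2|\}+|x_3|$. On a product, $\delta$ is the maximum of the corresponding functions of the factors. If $\E$ were a product, $\C^3$ would therefore be a direct sum of non-zero subspaces $T_1,T_2$ with
\[
\|v_1+v_2\|=\max\{\|v_1\|,\|v_2\|\},\qquad v_j\in T_j.
\]
Every extreme point of the unit ball would then lie on a $2$-torus of extreme points. However, the set of extreme points is the disjoint union of $\T^2\times\{0\}$ and the circle $\{(0,0)\}\times\T$.
\end{proof}

Pflug and Zwonek \cite{PZ} proved that $\G$ is an increasing union of strongly linearly convex domains with real-analytic boundary. Hence:

\begin{Corollary}
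There are bounded strongly linearly convex domains in $\C^2$, with real-analytic boundary, that are not analytic retracts of any convex domain.
\end{Corollary}

\section{Consequences for the $\mu$-synthesis problem} \label{mu}
By a {\em block structure} we mean a space $E$ of block diagonal $n\times n$ matrices with prescribed block sizes, in which each block is either arbitrary or required to be a scalar multiple of the identity. Blocks of size one count as arbitrary. The open unit ball of the structured singular value $\mu_E$ is
\[
\Sigma_E=\{A\in\C^{n\times n}:\det(1-AZ)\ne0\mbox{ for all }Z\in E\mbox{ with }\|Z\|\le1\},
\]
and $\mu$-synthesis is the problem of analytic interpolation from $\D$ into $\Sigma_E$.

One would like to map the target values into a convex domain, interpolate there and map back. We do not ask that the round trip return the matrix $A$ itself. We ask only that it preserve the polynomial $Z\mapsto\det(1-AZ)$ on $E$, which is the information that the tetrablock retains in the case of $2\times2$ diagonal matrices.

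\begin{Definition}
A {\em convex reduction} for $E$ consists of a convex domain $\Omega$ in a complex Banach space and analytic maps $h:\Sigma_E\to\Omega$, $f:\Omega\to\Sigma_E$ such that
\[
\det(1-f(h(A))Z)=\det(1-AZ)\qquad\mbox{for all }A\in\Sigma_E,\ Z\in E.
\]
\end{Definition}

\begin{Theorem} \label{noreduction}
A block structure $E$ has a convex reduction if and only if $E=\C^{n\times n}$.
\end{Theorem}
\begin{proof}
If $E=\C^{n\times n}$ then $\Sigma_E$ is the unit ball of the operator norm, which is convex. In every other case we shall find a domain $D$, not a retract of any convex domain, and analytic maps $\pi:\Sigma_E\to D$, $s:D\to\Sigma_E$ such that $\pi\circ s=\id_D$ and $\pi(A)$ depends only on the polynomial $\det(1-AZ)$, $Z\in E$. A convex reduction would then give $(\pi\circ f)\circ(h\circ s)=\id_D$, which is impossible.

Suppose that all blocks are arbitrary. There are at least two; choose indices $i,j$ from different blocks. Let $D=\E$ and
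\[
\pi(A)=(a_{ii},\ a_{jj},\ a_{ii}a_{jj}-a_{ij}a_{ji}).
\]
By considering those $Z$ whose only non-zero entries are $Z_{ii}$ and $Z_{jj}$, we see that $\pi(A)$ lies in $\E$ and is determined by the polynomial. Let $s(x)$ have the submatrix
\[
\left[\begin{array}{cc}x_1&x_1x_2-x_3\\1&x_2\end{array}\right]
\]
in rows and columns $i,j$, and zeros elsewhere. For $Z\in E$,
\[
\det(1-s(x)Z)=1-x_1Z_{ii}-x_2Z_{jj}+x_3Z_{ii}Z_{jj},
\]
so $s$ maps $\E$ into $\Sigma_E$. Theorem \ref{tetra} applies.

Otherwise there is a scalar block of size $k\ge2$. Let $D$ be the symmetrised $k$-disc, that is, the set of monic polynomials of degree $k$ with all zeros in $\D$. Let $\pi(A)$ be the characteristic polynomial of the corresponding diagonal block of $A$. Let $s$ place a companion matrix in that block and zeros elsewhere. For $k=2$ we have $D\cong\G$, and Theorem \ref{tetra} applies. For $k\ge3$, Nikolov, Pflug and Zwonek \cite{NPZ} proved that the Lempert function of $D$ fails the triangle inequality. It therefore differs from the Carath\'eodory distance, and by \cite{DTV} $D$ is not a retract of a convex domain.
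\end{proof}

\begin{Remark} \rm
The exceptional case in Theorem \ref{noreduction} is the classical Nevanlinna--Pick problem. The theorem excludes every reduction of a structured problem to a convex one by analytic maps of the target, whatever the dimension. It makes no assertion about solvability criteria or algorithms of other kinds.
\end{Remark}

\begin{thebibliography}{99}
\bibitem{Aba} M. Abate, {\em Iteration Theory of Holomorphic Maps on Taut Manifolds}, Mediterranean Press, Rende, 1989.

\bibitem{AWY} A. A. Abouhajar, M. C. White and N. J. Young, A Schwarz lemma for a domain related to $\mu$-synthesis, {\em J. Geom. Anal.} {\bf 17} (2007), 717--750; arXiv:0708.0637.

\bibitem{Acz} J. Acz\'el, On mean values, {\em Bull. Amer. Math. Soc.} {\bf 54} (1948), 392--400.

\bibitem{AY} J. Agler and N. J. Young, The hyperbolic geometry of the symmetrized bidisc, {\em J. Geom. Anal.} {\bf 14} (2004), 375--403.

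\bibitem{Aum} G. Aumann, Aufbau von Mittelwerten mehrerer Argumente II (Analytische Mittelwerte), {\em Math. Ann.} {\bf 111} (1935), 713--730.

\bibitem{BB} W. Blaschke and G. Bol, {\em Geometrie der Gewebe}, Springer, Berlin, 1938.

\bibitem{Cos} C. Costara, The symmetrized bidisc and Lempert's theorem, {\em Bull. London Math. Soc.} {\bf 36} (2004), 656--662.

\bibitem{DTV} S. Dineen, R. M. Timoney and J.-P. Vigu\'e, Pseudodistances invariantes sur les domaines d'un espace localement convexe, {\em Ann. Scuola Norm. Sup. Pisa Cl. Sci.} (4) {\bf 12} (1985), 515--529.

\bibitem{Edi} A. Edigarian, A note on Costara's paper, {\em Ann. Polon. Math.} {\bf 83} (2004), 189--191.

\bibitem{Edi26} A. Edigarian, Pentablock and hexablock are Lempert domains, arXiv:2611.39953.

\bibitem{EKZ} A. Edigarian, \L. Kosi\'nski and W. Zwonek, The Lempert theorem and the tetrablock, {\em J. Geom. Anal.} {\bf 23} (2013), 1818--1831.

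\bibitem{Kar} H. Karcher, Riemannian center of mass and mollifier smoothing, {\em Comm. Pure Appl. Math.} {\bf 30} (1977), 509--541.

\bibitem{Lem} L. Lempert, Holomorphic retracts and intrinsic metrics in convex domains, {\em Anal. Math.} {\bf 8} (1982), 257--261.

\bibitem{MT} N. Mok and I-H. Tsai, Rigidity of convex realizations of irreducible bounded symmetric domains of rank $\ge2$, {\em J. Reine Angew. Math.} {\bf 431} (1992), 91--122.

\bibitem{NPZ} N. Nikolov, P. Pflug and W. Zwonek, The Lempert function of the symmetrized polydisc in higher dimensions is not a distance, {\em Proc. Amer. Math. Soc.} {\bf 135} (2007), 2921--2928.

\bibitem{PZ} P. Pflug and W. Zwonek, Exhausting domains of the symmetrized bidisc, {\em Ark. Mat.} {\bf 50} (2012), 397--402.

\bibitem{RS} S. Reich and D. Shoikhet, {\em Nonlinear Semigroups, Fixed Points, and Geometry of Domains in Banach Spaces}, Imperial College Press, London, 2005.

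\bibitem{Suf} T. J. Suffridge, The principle of subordination applied to functions of several variables, {\em Pacific J. Math.} {\bf 33} (1970), 241--248.

\bibitem{You} N. J. Young, The automorphism group of the tetrablock, {\em J. London Math. Soc.} (2) {\bf 77} (2008), 757--770.
\end{thebibliography}

\end{document}
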